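\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dH}{d_{\mathsf H}}
\newcommand{\Sph}{\mathcal S^{d-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\diff}{\,\mathrm d}

\title{A short proof of the concentration of\\ empirical Tukey depth level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brunel proved that the level sets of the empirical Tukey depth concentrate around their population counterparts at the rate $n^{-1/2}$ in Hausdorff distance. His proof combines semi-infinite linear programming with a bound for empirical processes indexed by Vapnik--Chervonenkis classes. We give a short proof that uses neither. A dilation replaces the first ingredient. The second is replaced by a martingale argument, in which a maximizing halfspace is revealed one random sample point at a time. The only outside result is the bounded differences inequality. We obtain better constants, and one of the original hypotheses is not needed.
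\end{abstract}

\section{Preliminaries and notation}

\subsection{Preliminary}

The halfspace depth of Tukey \cite{Tukey} measures how central a point is for a probability distribution, and its upper level sets play the role of multivariate quantile regions. Their empirical versions are consistent \cite{HeWang,ZuoSerfling}, and with high probability they lie between two population level sets whose levels differ by $O(n^{-1/2})$ \cite{Kim}. Almost sure rates are given in \cite{IMT}. Brunel \cite[Theorem 2]{Brunel} proved a nonasymptotic, sub-Gaussian deviation inequality in Hausdorff distance, under local assumptions on the distribution. In this work we give a simpler proof of that theorem.

The proof in \cite{Brunel} has two parts. The geometric part passes from directional quantiles to level sets. It views a support function as the value of a semi-infinite linear program and estimates the Lagrange multipliers. This requires a duality theorem, as well as continuity of the population and empirical quantiles with respect to the direction. The probabilistic part quotes from \cite{Baraud} that the empirical measure is within $O(\sqrt{d/n})$ of the true one, in expectation and uniformly over halfspaces. The absence of a factor $\sqrt{\log n}$ in this bound is what makes the rate parametric. It is classically obtained by chaining, together with estimates on covering numbers \cite{Dudley,Haussler}.

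For the geometric part, we observe that if a level set contains a ball of radius $r$, then moving its constraints by at most $z$ is dominated by a dilation of ratio $1\pm z/r$. Neither duality nor continuity is involved. This is a standard device in convex geometry, and the resulting statement is a quantitative form of Aleksandrov's convergence lemma for Wulff shapes \cite[Section 7.5]{Schneider}. For other uses of uniform quantile estimates to approximate these sets, see \cite{AR} and \cite{BMZ}; the latter quotes Brunel's geometric lemma.

For the probabilistic part, we prove the required bound instead of quoting it. We attach random signs to the sample, select the halfspace that is best correlated with them, and reveal the sides on which randomly drawn sample points lie. The first $m$ answers carry only about $d\log(m/d)$ units of information. Hence they say little about the signs, and they make the next answer easy to predict. The Cauchy--Schwarz inequality combines these two facts.

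Each of the two facts is known. The first is the level-one inequality on the discrete cube (see \cite{Talagrand}). The second is the entropy argument of Haussler, Kearns and Schapire \cite{HKS}, which also underlies the pinning lemma \cite{Montanari,RT}; conditioning on random coordinates is used for Haussler's packing bound \cite{Haussler} too. Our argument is a relative of the information-theoretic forms of chaining \cite{AAV,HGKS,Liu}, and Zou \cite{Zou} recently chained conditional means of the maximizer along a sequence of approximate covers. What appears to be new is the direct combination of the two facts along a single filtration, so that no cover has to be constructed or counted.

We now fix the notation. The integers $d,n\geq1$ and the level $\alpha\in(0,1)$ are given. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, $\Sph$ for the unit sphere, $B(a,r)$ for a closed ball and $\mathcal H$ for the family of closed halfspaces of $\R^d$. The Hausdorff distance is denoted by $\dH$ and the cardinality of a set $C$ by $\#C$. The vectors $X,X_1,\ldots,X_n$ are i.i.d.\ with law $\mu$ on $\R^d$, and $\mu_n=\frac1n\sum_{i=1}^n\delta_{X_i}$. Numbered results of \cite{Brunel} refer to its arXiv version.

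Section \ref{SecSets} contains two deterministic statements on level sets. The concentration inequalities are stated in Section \ref{SecMain}, and all the proofs are in Section \ref{SecProofs}.

\subsection{Definitions}

For a probability measure $\nu$ on $\R^d$, the Tukey depth and its level set are
\[
D_\nu(x)=\inf\{\nu(H):H\in\mathcal H,\ x\in H\},\qquad G_\nu=\{x\in\R^d:D_\nu(x)\geq\alpha\},
\]
and the upper $(1-\alpha)$-quantile in the direction $u\in\Sph$ is
\[
q_u(\nu)=\sup\big\{t\in\R:\nu(\langle u,\cdot\rangle\geq t)\geq\alpha\big\}.
\]
The map $t\mapsto\nu(\langle u,\cdot\rangle\geq t)$ is nonincreasing and left continuous, with limits $1$ and $0$. Hence $q_u(\nu)$ is finite, and
\begin{equation}\label{EqQuantile}
\nu(\langle u,\cdot\rangle\geq t)\geq\alpha\iff t\leq q_u(\nu).
\end{equation}
We abbreviate $\hat G=G_{\mu_n}$, $q_u=q_u(\mu)$ and $\hat q_u=q_u(\mu_n)$, and we set
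\[
S=\sup_{H\in\mathcal H}|\mu_n(H)-\mu(H)|.
\]

\section{Tukey depth level sets}\label{SecSets}

Level sets are described by linear constraints. This is well known (\cite[Theorem 2]{KM}, \cite[Lemma 1]{Brunel}), and we reprove it below.

\begin{lemma}\label{LemRep}
For every probability measure $\nu$, $G_\nu=\{x\in\R^d:\langle u,x\rangle\leq q_u(\nu),\ \forall u\in\Sph\}$.
\end{lemma}

Some of these constraints may be inactive, which is the obstacle that linear programming addresses in \cite{Brunel}. A dilation rescales all the constraints at once, so there is no need to know which ones are active.

\begin{proposition}\label{PropDilation}
Let $\nu,\nu'$ be probability measures and suppose that $B(a,r)\subseteq G_\nu\subseteq B(a,R)$. If $0\leq z<r$ and $|q_u(\nu')-q_u(\nu)|\leq z$ for all $u\in\Sph$, then
\[
(1-z/r)(G_\nu-a)\subseteq G_{\nu'}-a\subseteq(1+z/r)(G_\nu-a).
\]
In particular, $\dH(G_{\nu'},G_\nu)\leq Rz/r$.
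\end{proposition}

\section{Concentration of the empirical level sets}\label{SecMain}

Let $\varepsilon,L,r,R$ be positive numbers with $\varepsilon<r\leq R$, and let $F_u$ be the distribution function of $\langle u,X\rangle$.

\begin{Assumption}\label{AssA}
For every $u\in\Sph$, one has $F_u(t')-F_u(t)\geq L(t'-t)$ whenever $q_u-\varepsilon\leq t\leq t'\leq q_u+\varepsilon$.
\end{Assumption}

\begin{Assumption}\label{AssB}
For some $a\in\R^d$, $B(a,r)\subseteq G_\mu\subseteq B(a,R)$.
\end{Assumption}

These are the assumptions of \cite{Brunel}, except that we do not ask $F_u$ to be continuous on $[q_u-\varepsilon,q_u+\varepsilon]$.

\begin{theorem}\label{ThmMain}
Under Assumptions \ref{AssA} and \ref{AssB}, for all $x$ with $\sqrt{32(d+1)}/L\leq x<\varepsilon\sqrt n$,
\[
\PP\left[\dH(\hat G,G_\mu)>\frac Rr\,\frac{x}{\sqrt n}\right]\leq\exp\left(-2\Big(Lx-\sqrt{32(d+1)}\Big)^2\right).
\]
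\end{theorem}

Brunel's theorem follows, with its original constants and range of $x$.

\begin{corollary}[Theorem 2 of \cite{Brunel}]\label{CorBrunel}
Let $C=\frac Rr\frac{1+\varepsilon/r}{1-\varepsilon/r}$ and $A=e^{-250(d+1)}$. Under Assumptions \ref{AssA} and \ref{AssB}, for all $x$ with $10\sqrt{5(d+1)}/L\leq x<\varepsilon\sqrt n$,
\[
\PP\left[\dH(\hat G,G_\mu)>\frac{Cx}{\sqrt n}\right]\leq Ae^{-L^2x^2/2}\leq Ae^{-L^2x^2/2+10\sqrt{5(d+1)}\,x}.
\]
\end{corollary}

\begin{remark}\leavevmode
\begin{itemize}
\item The last expression is the bound stated in \cite{Brunel}. The proof given there ends with $10\sqrt{5(d+1)}\,Lx$ as the linear term of the exponent. The first inequality of Corollary \ref{CorBrunel} implies both versions, for every $L$.
\item If one quotes, as in \cite{Brunel}, the bound $\E[S]\leq10\sqrt{5(d+1)/n}$, then the version with $Lx$ needs only Lemma \ref{LemRep}, Proposition \ref{PropDilation}, Lemma \ref{LemQuantiles} and the bounded differences inequality. The purpose of Lemma \ref{LemCube} is to remove that citation. It also lowers the constant from $\sqrt{500}$ to $\sqrt{32}$.
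\item We show that the event in Theorem \ref{ThmMain} is contained in the measurable event $\{S\geq Lx/\sqrt n\}$. The bounds thus hold for outer probability, and the measurability of $\hat G$ plays no role.
\end{itemize}
\end{remark}

\section{Proofs}\label{SecProofs}

\subsection{A preliminary lemma on the discrete cube}

\begin{lemma}\label{LemCube}
Let $k\geq1$ be an integer and let $V\subseteq\{-1,1\}^n$ be nonempty. Suppose that for all $m\geq1$ and all indices $i_1,\ldots,i_m$, the vector $(v_{i_1},\ldots,v_{i_m})$ takes at most $\sum_{j=0}^k\binom mj$ values as $v$ ranges over $V$. If $\sigma$ is uniform on $\{-1,1\}^n$, then
\[
\E\Big[\max_{v\in V}\langle\sigma,v\rangle\Big]\leq\sqrt{32kn}.
\]
\end{lemma}

\paragraph{Proof:}
For $\tau\in\{-1,1\}^n$, fix a maximizer $\phi(\tau)\in V$ of $\langle\tau,\cdot\rangle$, and set $W=\phi(\sigma)$. Let $I_1,I_2,\ldots$ be i.i.d.\ uniform on $\{1,\ldots,n\}$ and independent of $\sigma$. For $m\geq0$, let $\mathcal F_m$ be generated by the pairs $(I_j,W_{I_j})$, $j\leq m$.

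Given $I_1,\ldots,I_m$, split the cube into cells according to the value of $(\phi(\tau)_{I_1},\ldots,\phi(\tau)_{I_m})$. Let $C_m$ be the cell that contains $\sigma$ and let $p_m=2^{-n}\#C_m$, so that $p_0=1$. Conditionally on $\mathcal F_m$, $\sigma$ is uniform on $C_m$. The mean of $1/p_m$ is the expected number of cells. Hence, by Jensen's inequality, for all $s\in(0,1]$,
\begin{equation}\label{EqEntropy}
\E\log\frac1{p_m}\leq\log\sum_{j=0}^k\binom mj\leq\log\frac{(1+s)^m}{s^k}\leq sm+k\log\frac1s.
\end{equation}

Consider the martingales $\sigma^{(m)}=\E[\sigma\mid\mathcal F_m]$ and $W^{(m)}=\E[W\mid\mathcal F_m]$, and put
\[
a_m=\E\big|\sigma^{(m)}-\sigma^{(m-1)}\big|^2,\qquad b_m=\E\big|W^{(m)}-W^{(m-1)}\big|^2,\qquad m\geq1.
\]
We have $\sigma^{(0)}=0$. Almost surely, every index is eventually drawn, so $W^{(m)}\to W$ in $L^2$. Since martingale increments are orthogonal,
\begin{equation}\label{EqIncrements}
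\E\langle\sigma,W\rangle=\sum_{m\geq1}\E\big\langle\sigma^{(m)}-\sigma^{(m-1)},W^{(m)}-W^{(m-1)}\big\rangle\leq\sum_{m\geq1}\sqrt{a_mb_m}.
\end{equation}

\subparagraph{Step 1: the signs are learned slowly.}
Let $M\geq0$ be an integer. The vector $c=\sigma^{(M)}$ is the barycenter of $C_M$, so Jensen's inequality gives
\[
p_M\,e^{|c|^2}\leq2^{-n}\sum_{\tau\in C_M}e^{\langle c,\tau\rangle}\leq\prod_{i=1}^n\cosh c_i\leq e^{|c|^2/2}.
\]
Thus $|c|^2\leq2\log(1/p_M)$, and
\begin{equation}\label{EqSlow}
\sum_{m\leq M}a_m=\E\big|\sigma^{(M)}\big|^2\leq2\,\E\log\frac1{p_M}.
\end{equation}

\subparagraph{Step 2: the maximizer is learned quickly.}
The ratio $p_j/p_{j-1}$ is the proportion of those $\tau\in C_{j-1}$ for which $\phi(\tau)_{I_j}=W_{I_j}$. Since $W^{(j-1)}$ is the average of $\phi$ over $C_{j-1}$, this proportion equals $\frac12\big(1+W_{I_j}W^{(j-1)}_{I_j}\big)$. The index $I_j$ is uniform and independent of $(W,W^{(j-1)})$, and $|W|^2=n$. Using $\log(1/y)\geq1-y$, we get
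\[
\E\log\frac{p_{j-1}}{p_j}\geq\frac{n-\E\langle W,W^{(j-1)}\rangle}{2n}=\frac{\E\big|W-W^{(j-1)}\big|^2}{2n}=\frac1{2n}\sum_{m\geq j}b_m.
\]
Summing over $j=1,\ldots,M$ gives
\begin{equation}\label{EqFast}
\sum_{m\geq1}\min(m,M)\,b_m\leq2n\,\E\log\frac1{p_M}.
\end{equation}

\subparagraph{Step 3: integration.}
By \eqref{EqEntropy}, \eqref{EqSlow} and \eqref{EqFast}, for all $s\in(0,1]$ and all integers $t\geq0$,
\begin{equation}\label{EqBoth}
\sum_{m\leq t}a_m\leq2\Big(st+k\log\frac1s\Big),\qquad\sum_{m\geq1}\min(m,t)\,b_m\leq2n\Big(st+k\log\frac1s\Big).
\end{equation}
Both inequalities extend to all real $t>0$: between consecutive integers, the first sum is constant and the second is affine. Choose $s=\min(1,k/t)$. The quantity in parentheses becomes $\ell(t)=t$ for $t\leq k$ and $\ell(t)=k+k\log(t/k)$ for $t\geq k$. Now,
\[
\int_0^\infty\frac{\ell(t)}{t^{3/2}}\diff t=8\sqrt k,\qquad
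\int_m^\infty\frac{\diff t}{t^{3/2}}=\frac2{\sqrt m},\qquad
\int_0^\infty\frac{\min(m,t)}{t^{3/2}}\diff t=4\sqrt m.
\]
Integrating \eqref{EqBoth} against $t^{-3/2}\diff t$ therefore yields
\[
\sum_{m\geq1}\frac{a_m}{\sqrt m}\leq8\sqrt k,\qquad\sum_{m\geq1}\sqrt m\,b_m\leq4n\sqrt k.
\]
By the Cauchy--Schwarz inequality, the right hand side of \eqref{EqIncrements} is at most $\sqrt{32kn}$.\hfill$\square$

\subsection{Preliminary lemmas for halfspaces and quantiles}

We use the bounded differences inequality \cite{McDiarmid}: if $Z$ is a measurable function of $n$ independent random variables that changes by at most $1/n$ when one of them is modified, then $\PP[Z\geq\E Z+t]\leq e^{-2nt^2}$ for all $t\geq0$.

\begin{lemma}\label{LemHalfspaces}
Let $\kappa=\sqrt{32(d+1)}$. For every $\mu$ and all $y\geq\kappa$, $\PP[S\geq y/\sqrt n]\leq e^{-2(y-\kappa)^2}$.
\end{lemma}

\paragraph{Proof:}
The indicator of $\{\langle u,\cdot\rangle\leq t\}$ is the pointwise limit of those of $\{\langle u_j,\cdot\rangle\leq t_j\}$, for any rational $u_j,t_j$ with $|u_j-u|\leq j^{-2}$ and $1/j\leq t_j-t\leq2/j$. So all suprema over $\mathcal H$ below can be taken over a countable family, and are measurable. Moreover, the complement of a closed halfspace is an increasing union of closed halfspaces, so $S=\sup_{H\in\mathcal H}(\mu_n(H)-\mu(H))$.

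Let $f_H=2\cdot\one_H-1$. Take a copy $X_1',\ldots,X_n'$ of the sample and a uniform $\sigma\in\{-1,1\}^n$, all independent. By Jensen's inequality, and since swapping $X_i$ with $X_i'$ preserves the joint law,
\begin{equation}\label{EqSym}
\E[S]\leq\frac1{2n}\E\sup_{H\in\mathcal H}\sum_{i=1}^n\sigma_i\big(f_H(X_i)-f_H(X_i')\big)\leq\frac1n\E\sup_{H\in\mathcal H}\sum_{i=1}^n\sigma_if_H(X_i).
\end{equation}

Given the sample, the set $V=\{(f_H(X_i))_{i\leq n}:H\in\mathcal H\}$ satisfies the hypothesis of Lemma \ref{LemCube} with $k=d+1$. Indeed, let $x_1,\ldots,x_m\in\R^d$ and $H=\{\langle u,\cdot\rangle\leq t\}$. After a small increase of $t$, no $x_i$ is on the boundary of $H$, and $(f_H(x_i))_{i\leq m}$ is unchanged. This vector is then determined by the region that contains $(u,t)$, among those cut out in $\R^{d+1}$ by the hyperplanes $\{(u,t):\langle u,x_i\rangle=t\}$. Finally, $m$ hyperplanes cut $\R^k$ into at most $\sum_{j=0}^k\binom mj$ regions. This is Schl\"afli's classical count, which follows by induction because a new hyperplane adds one region for each piece into which the previous ones cut it.

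Lemma \ref{LemCube} and \eqref{EqSym} give $\E[S]\leq\kappa/\sqrt n$, and we conclude by applying the bounded differences inequality to $S$.\hfill$\square$

\begin{lemma}\label{LemQuantiles}
Let Assumption \ref{AssA} hold and let $0<z<\varepsilon$. If $S<Lz$, then $|\hat q_u-q_u|\leq z$ for all $u\in\Sph$.
\end{lemma}

\paragraph{Proof:}
Let $Y=\langle u,X\rangle$. By \eqref{EqQuantile}, $\PP[Y>q_u]\leq\alpha\leq\PP[Y\geq q_u]$. By Assumption \ref{AssA}, $Y$ falls in each of the open intervals $(q_u-z,q_u)$ and $(q_u,q_u+z)$ with probability at least $Lz$, since each is an increasing union of intervals of the form $(t,t']$. Hence
\[
\PP[Y\geq q_u+z]\leq\alpha-Lz,\qquad\PP[Y\geq q_u-z]\geq\alpha+Lz.
\]
As $S<Lz$, we get $\mu_n(\langle u,\cdot\rangle\geq q_u+z)<\alpha<\mu_n(\langle u,\cdot\rangle\geq q_u-z)$. By \eqref{EqQuantile} for $\mu_n$, it follows that $q_u-z\leq\hat q_u<q_u+z$.\hfill$\square$

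\subsection{Proofs of the main results}

\paragraph{Proof of Lemma \ref{LemRep}:}
Among the closed halfspaces with inner normal $u$ that contain $x$, the smallest is $\{\langle u,\cdot\rangle\geq\langle u,x\rangle\}$. So $x\in G_\nu$ if and only if this halfspace has mass at least $\alpha$ for every $u\in\Sph$. By \eqref{EqQuantile}, this means that $\langle u,x\rangle\leq q_u(\nu)$ for every $u$.\hfill$\square$

\paragraph{Proof of Proposition \ref{PropDilation}:}
Translate both measures so that $a=0$, and let $\delta=z/r<1$. Since $ru\in G_\nu$, Lemma \ref{LemRep} gives $q_u(\nu)\geq r$, that is, $z\leq\delta q_u(\nu)$. Therefore
\[
(1-\delta)\,q_u(\nu)\leq q_u(\nu')\leq(1+\delta)\,q_u(\nu),\qquad\forall u\in\Sph,
\]
and Lemma \ref{LemRep} gives $(1-\delta)G_\nu\subseteq G_{\nu'}\subseteq(1+\delta)G_\nu$. Each $x\in G_\nu$ is within $\delta R$ of $(1-\delta)x\in G_{\nu'}$. Each point of $G_{\nu'}$ has the form $(1+\delta)x$ with $x\in G_\nu$, and is within $\delta R$ of $x$.\hfill$\square$

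\paragraph{Proof of Theorem \ref{ThmMain}:}
Let $z=x/\sqrt n$, so that $0<z<\varepsilon<r$. If $S<Lz$, then Lemma \ref{LemQuantiles} and Proposition \ref{PropDilation} give $\dH(\hat G,G_\mu)\leq Rz/r$. The probability that $S\geq Lz$ is bounded by Lemma \ref{LemHalfspaces} with $y=Lx$.\hfill$\square$

\paragraph{Proof of Corollary \ref{CorBrunel}:}
Let $y=Lx$. Since $y^2\geq500(d+1)$, we have $\sqrt{32(d+1)}\leq0.26\,y$, and so
\[
2\Big(y-\sqrt{32(d+1)}\Big)^2\geq2(0.74)^2y^2\geq y^2\geq\frac{y^2}2+250(d+1).
\]
As $C\geq R/r$, the claim follows from Theorem \ref{ThmMain}.\hfill$\square$

\end{document}
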